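\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\setlist[enumerate]{label=\textnormal{(\roman*)}, ref=(\roman*)}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\subd}{\mathrm{S}}

\title{A short proof of the higher-dimensional F\'ary theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adiprasito and Pat\'akov\'a showed that a finite simplicial complex with a PL
embedding into a PL manifold occurs, unsubdivided, in some triangulation of that
manifold. We deduce this directly from three textbook facts about PL balls,
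without the Alexander--Newman theorem on stellar moves.
\end{abstract}

\maketitle

In the plane, nothing is gained by bending edges:

\begin{thm}[\cite{fary}]
Every simple planar graph has a crossing-free drawing in which each edge is a
line segment.
\end{thm}

In higher dimensions bending does help, as some complexes embed into
$\mathbb{R}^d$ piecewise linearly but not linearly \cite{BS92}. What if we may
also choose the triangulation of the ambient space? Then F\'ary's theorem
survives:

\begin{thm}[Adiprasito--Pat\'akov\'a \cite{AP25}]\label{t:main}
Let $M$ be a PL $d$-manifold. If a finite simplicial complex $X$ admits a PL
embedding $\varphi\colon X\to M$, then $X$ is a subcomplex of some triangulation
of $M$.
\end{thm}

Here a \defn{triangulation} of $M$ is a locally finite simplicial complex with a
PL homeomorphism onto $M$. We allow $M$ to have boundary and to be noncompact,
and we use the same letter for a complex and its underlying space.

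The proof in \cite{AP25} places a subdivision of $X$ in a triangulation of $M$.
It then returns to $X$ by the theorem of Alexander and Newman
\cite{Ale30,New31}, which connects any two PL homeomorphic complexes by edge
subdivisions and valid edge contractions. To perform these moves in all of $M$,
it makes the subcomplex induced, then strongly induced, and maintains the latter
property under both kinds of moves.

Two observations let us do without all this. First, we are free to choose the
subdivision we start from, and cutting with hyperplanes gives one that arises
from $X$ by edge subdivisions alone. So there is just one move to undo, and no
need for the Alexander--Newman theorem. Second, undoing it does not have to
produce a simplicial complex. A decomposition of $M$ into balls is enough, since
it can be triangulated afterwards without touching $X$. So we need no hypothesis
on how the subcomplex sits in $M$.

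\begin{ex}
Let $X$ be an edge $ab$, and let $M$ be the circle with edges $av$, $vb$ and
$ba$. The path $avb$ is a subdivision of $X$. Erasing $v$ recovers $X$, but
leaves a circle made of two edges with the same endpoints. A new vertex on the
other edge makes it simplicial again.
\end{ex}

The individual constructions have precedents. Lemma~\ref{lem:cut} is classical;
compare \cite[Chapter~1, Lemma~4]{Zee63}. Lemma~\ref{lem:cone} is the usual
coning argument, whose simplicial case is the biased derived subdivision of
\cite{AP25}. The exchange of balls in Lemma~\ref{lem:undo} is the one by which
Nevo \cite[Theorem~1.4]{Nev07} shows that contracting an edge satisfying the
link condition preserves the PL type of a closed manifold, a fact that
\cite{AP25} uses implicitly. Avramidi and Nguyen-Phan
\cite[Proposition~4]{AN21} had earlier treated $2$-complexes in $S^4$, also by
coning a ball anew, followed by an appeal to a theorem of Akin.

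Recall that the cone $v*L$ is a PL ball with boundary $L$ if $L$ is a PL sphere,
and a PL ball with boundary $L\cup v*\partial L$ if $L$ is a PL ball. We write
$\st_\sigma\Delta$ and $\lk_\sigma\Delta$ for the closed star and the link of a
face $\sigma$ of $\Delta$, and $\Delta-\sigma$ for the subcomplex of faces not
containing $\sigma$. The following facts are all that we import. They are the
same three that Nevo's argument uses.

\begin{lemma}[{\cite[Corollary~1.16, Lemma~1.21, Theorem~1.26]{Hud69}}]
\label{lem:facts}\leavevmode
\begin{enumerate}
\item\label{f:star} In a triangulation of a PL $d$-manifold, the link of a
vertex is a PL $(d-1)$-sphere or ball. Hence its star is a PL $d$-ball whose
boundary contains the link.
\item\label{f:extend} A PL homeomorphism between the boundaries of two PL balls
extends to a PL homeomorphism between the balls.
\item\label{f:anti} The closure of the complement of a PL $n$-ball in a PL
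$n$-sphere is a PL $n$-ball. In particular, if $a$ is a vertex of a triangulated
PL $n$-sphere $\Sigma$, then $\Sigma-a$ is a PL $n$-ball with boundary
$\lk_a\Sigma$.
\end{enumerate}
\end{lemma}

\section{The proof}

\subsection{Subdivisions.}
The \defn{edge subdivision} of a simplicial complex $\Delta$ at an interior
point $v$ of an edge $e$ is
\[
\subd_e\Delta\ =\ (\Delta-e)\ \cup\ v*\partial e*\lk_e\Delta .
\]

\begin{lemma}\label{lem:cut}
Let $\Delta$ be a finite simplicial complex in $\mathbb{R}^n$, and let
$P_1,\dots,P_m$ be straight simplices contained in its underlying space. After
finitely many edge subdivisions of $\Delta$, every $P_i$ is a union of faces.
\end{lemma}

\begin{proof}
Describe each $P_i$ by finitely many affine inequalities $h\ge0$, and treat the
functions $h$ one at a time. If $h$ is positive at one end of an edge and
negative at the other, subdivide the edge at the zero of $h$. Every new edge
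ends at that zero, so the number of such edges drops. Eventually $h$ takes both
signs on no face, and further subdivisions preserve this.

Once all functions are treated, let $p\in P_i$, and let $\sigma$ be the face
with $p$ in its relative interior. Since $h$ does not take both signs on
$\sigma$, the inequality $h(p)\ge0$ forces $h\ge0$ on $\sigma$. Thus
$p\in\sigma\subseteq P_i$.
\end{proof}

A \defn{cell structure} on $M$ is a locally finite family of PL balls in $M$,
the \defn{cells}, such that their relative interiors partition $M$ and the
boundary of each cell is a union of cells of lower dimension. It
\defn{contains} a finite simplicial complex $X$ if some PL embedding
$\psi\colon X\to M$ maps every simplex onto a cell.

\begin{lemma}\label{lem:cone}
If a cell structure on $M$ contains $X$, then $X$ is a subcomplex of a
triangulation of $M$.
\end{lemma}

\begin{proof}
Start with $X$ and $\psi$, and triangulate the remaining cells in order of
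increasing dimension. When we reach a cell $c$, it meets the part already
triangulated exactly in $\partial c$, and $\partial c=\psi(\Sigma_c)$ for a
subcomplex $\Sigma_c$ of the complex built so far. This subcomplex is a PL
sphere (empty if $c$ is a point). Attach the cone $v_c*\Sigma_c$, with $v_c$ a
new vertex, and use Lemma~\ref{lem:facts}\ref{f:extend} to extend $\psi$ by a PL
homeomorphism from this cone onto $c$. Because $v_c$ is new, we still have a
simplicial complex. After the $d$-cells, $\psi$ is a PL homeomorphism onto $M$.
\end{proof}

\subsection{Undoing an edge subdivision.}
We take the star of the subdividing vertex and cone it from an endpoint of the
edge instead. This is the only step that changes the embedding; an example in
\cite{AP25} shows that some change is unavoidable.

\begin{lemma}\label{lem:undo}
Let $e$ be an edge of a finite simplicial complex $X$. If $\subd_eX$ is a
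subcomplex of a triangulation $\Delta$ of $M$, then $X$ is a subcomplex of a
triangulation of $M$.
\end{lemma}

\begin{proof}
Identify $M$ with $\Delta$. Let $e=ab$, let $v$ be the subdividing vertex, and
put $\Lambda=\lk_eX$. Then $X$ is the union of $X-e$ and $e*\Lambda$, which meet
in $\partial e*\Lambda$. The first piece already lies in $\Delta$, and we make
room for the second.

By Lemma~\ref{lem:facts}\ref{f:star}, $B=\st_v\Delta$ is a PL $d$-ball, and its
boundary sphere $\Sigma$ satisfies
\[
\partial e*\Lambda\ \subseteq\ \lk_v\Delta\ \subseteq\ \Sigma .
\]
By Lemma~\ref{lem:facts}\ref{f:anti}, the abstract cone
\[
B'\ =\ a*(\Sigma-a)
\]
is a PL $d$-ball with boundary $(\Sigma-a)\cup a*\lk_a\Sigma=\Sigma$. It
contains $e*\Lambda$, because $b*\Lambda\subseteq\Sigma-a$. By
Lemma~\ref{lem:facts}\ref{f:extend}, the identity of $\Sigma$ extends to a PL
homeomorphism $g\colon B'\to B$.

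Every simplex of $B\setminus\Sigma$ contains $v$, so it is neither in $X-e$ nor
a face of a simplex outside $B$. Replacing these simplices of $\Delta$ by the
balls $g(\tau)$, $\tau\in B'\setminus\Sigma$, therefore gives a cell structure
on $M$ in which the simplices of $X-e$ are still cells.

Define $\psi\colon X\to M$ as the inclusion on $X-e$ and as $g$ on $e*\Lambda$.
The two maps agree on $\partial e*\Lambda\subseteq\Sigma$. Each simplex of $X$
is mapped homeomorphically onto a cell with the same vertices, so distinct
simplices go to distinct cells. Since these have disjoint interiors, $\psi$ is a
PL embedding, and Lemma~\ref{lem:cone} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Realize $X$ in some $\mathbb{R}^n$. As $\varphi$ is PL, it maps each simplex
$\sigma$ of some subdivision of $X$ affinely into a simplex of a triangulation
$\Delta$ of $M$. By Lemma~\ref{lem:cut}, we may assume that each
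$\varphi(\sigma)$ is a union of faces of $\Delta$.\footnote{If $\Delta$ is
infinite, apply the lemma to a finite subcomplex containing $\varphi(X)$, and
perform the same edge subdivisions in $\Delta$.} These faces form a subcomplex
$\Gamma$ with underlying space $\varphi(X)$, and their preimages are straight
simplices. By Lemma~\ref{lem:cut} again, edge subdivisions turn $X$ into a
complex $Y$ in which each of these preimages is a union of faces.

The balls $\varphi(\rho)$, $\rho\in Y$, together with the simplices of
$\Delta\setminus\Gamma$, now form a cell structure on $M$ containing $Y$. By
Lemma~\ref{lem:cone}, $Y$ is a subcomplex of a triangulation of $M$. Using
Lemma~\ref{lem:undo}, undo the edge subdivisions that led from $X$ to $Y$, the
last one first. This yields a triangulation of $M$ with $X$ as a subcomplex.
\end{proof}

\end{document}
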